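\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\bs}{\mathbf s}
\newcommand{\br}{\mathbf r}
\newcommand{\pf}{\noindent{\bf Proof:}\ }
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Tempered vertex operator algebras]{Zhu's algebra and tempered vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a vertex operator algebra $V$ tempered if $\log\dim V_n=o(n/\log n)$ and its modes satisfy polynomial bounds. Every subquotient of a finitely strongly generated, positively graded vertex superalgebra is tempered. We prove modular invariance for a tempered $V$ with finite-dimensional Zhu algebra, without assuming $C_2$-cofiniteness, finite generation or unitarity. If moreover $V$ is self-dual, $A(V)$ is semisimple and the irreducible modules are $C_1$-cofinite, we show that $V$ is finitely strongly generated. It follows that $V$ is rational and $C_2$-cofinite.
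\end{abstract}
\maketitle

\section{Introduction}

Zhu attached to a vertex operator algebra $V$ an associative algebra $A(V)$, and used it to prove that trace functions are modular when $V$ is rational and $C_2$-cofinite [Z]. He conjectured that the second hypothesis follows from the first. Dong, Li and Mason showed that $V$ is rational exactly when all the higher algebras $A_n(V)$ are finite-dimensional and semisimple, and they asked whether $A(V)=A_0(V)$ alone suffices [DLM2].

Both problems have seen much progress. McRae answered the second for simple self-dual $C_2$-cofinite algebras [Mc]. For finitely strongly generated algebras of CFT type with $C_1$-cofinite irreducible modules, Liu proved Zhu's conjecture [L], and Gibney and Krashen answered the second question for simple $V$ [GK]. The paper [ZC] compares $A(V)$ with $V/C_2(V)$ when the class of the conformal vector in $A(V)$ is algebraic. It also reports a theorem of Dong, Ren, Xu and Zhu that for simple unitary $V$ this algebraicity implies $C_2$-cofiniteness. Outside the unitary case, these results rest on finite strong generation. Rational algebras are finitely generated [DZ], but they are not known to be strongly so. Nor does finite strong generation pass to subalgebras in general, and for cosets or kernels of screening operators it is often the hardest thing to prove.

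In this paper we replace finite strong generation by a growth condition which does pass to subalgebras and quotients. We call algebras satisfying it \emph{tempered}. Let $V$ be tempered and of CFT type. Our first main result is that if $A(V)$ is finite-dimensional, then the $SL_2(\Z)$-translates of the trace function of $V$ span a finite-dimensional space. If $V$ is rational, these translates are linear combinations of trace functions of irreducible modules (Theorem \ref{tmod}). Our second main result is that if $V$ is self-dual, $A(V)$ is finite-dimensional and semisimple, and the irreducible modules are $C_1$-cofinite, then finite strong generation is automatic (Theorem \ref{tfg}). Together with [GK], this answers both questions for such $V$. In particular, if $\dim A(V)=1$, then $V$ is $C_2$-cofinite if and only if it is tempered.

The two conjectures are not settled here in full. We do not know whether every rational vertex operator algebra is tempered, and we have not been able to remove the $C_1$-cofiniteness of modules from the second result. The first result does not use it.

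Zhu's proof of modular invariance runs through a finite system of differential equations. Without finite generation that system need not close. We use instead an infinite system in which each new unknown enters with a factor $q$. Temperedness limits the cost of $n$ iterations to $n^{Cn}$. A solution that is small at the cusp is therefore doubly exponentially small, and it vanishes by the Phragm\'en--Lindel\"of principle. For the second result we play the vanishing of matrix coefficients against modularity, as is also done in [L]. The reduction modulo $C_1$ follows Huang [H], and the Wronskian bound is due to Mason [Ma].

The paper is arranged as follows. Section 2 defines tempered modules, proves that subquotients of finitely strongly generated algebras are tempered, and estimates traces. Section 3 derives the differential system. Section 4 proves modular invariance and the rationality of the central charge. Section 5 proves finite strong generation. Two lemmas on holomorphic functions are placed in Section 6.

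We use the basic theory in [FHL], and the notions of admissible module, ordinary module and rationality in [DLM1]. Throughout, $V=(V,Y,\one,\omega)$ is of CFT type with central charge $c$. The letter $C$ denotes a constant which may change from line to line.

\section{Tempered modules}

In this section and the next two, a \emph{module} is an ordinary module $M=\bigoplus_{m\ge0}M(m)$ with $M(0)\ne0$, on which $L(0)$ acts by $h+m$ on $M(m)$ for some $h\in\C$. Put $M_{\le n}=\bigoplus_{m\le n}M(m)$ and let $\pi_n$ be the projection onto $M_{\le n}$. We call $M$ \emph{tempered} if the following two conditions hold.

\medskip
(T1) $\log(1+\dim M(m))=o(m/\log m)$ as $m\to\infty$.

(T2) For every finite set $F$ of homogeneous vectors of $V$ there is a constant $C$ with the following property. For each $n\ge2$ the space $M_{\le n}$ has a norm in which every operator $\pi_na_i$ $(a\in F,\ i\in\Z)$ has norm at most $n^C$.
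\medskip

We call $V$ tempered if the adjoint module is. The norms may depend on $n$ and need not be compatible with any invariant form. The polynomial energy bounds of [CKLW] imply (T2).

\begin{prop}\label{psub}
Let $W=\bigoplus_{n\in\frac12\N}W_n$ be a finitely strongly generated graded vertex superalgebra with $W_0=\C\one$. Suppose that $V\cong U/I$ as graded vertex algebras, where $U$ is a graded vertex subalgebra of $W$ and $I$ is a graded ideal of $U$. Then $V$ is tempered.
\end{prop}

\pf Both conditions pass from $W$ to $U/I$, using restricted and quotient norms. So it is enough to verify them for $W$.

Let $G$ be a finite set of homogeneous strong generators of positive weight. By a \emph{monomial} we mean an expression $w=b^1_{-l_1}\cdots b^t_{-l_t}\one$ with $b^j\in G$ and $l_j\ge1$. Its \emph{order} is $\ord w=\sum_j\wt b^j\le\wt w$. The ordered monomials span $W$ (cf.\ [KL]), so $\dim W_m\le e^{C\sqrt m}$. This gives (T1).

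Fix $n\ge2$. For $L\ge1$, define the \emph{size} of a combination $\sum c_ww$ of monomials to be $\sum|c_w|L^{\ord w}$. We claim that one can take $L=n^{C_1}$, with $C_1$ independent of $n$, so that the following holds.

\medskip
$(*)$ If $a\in G$, $i\ge0$ and $w$ is a monomial with $\wt a+\wt w\le n$, then $a_iw$ is a combination of monomials of order at most $s=\wt a+\ord w$, of size at most $L^s$.
\medskip

The same conclusion is obvious for $i<0$. We prove $(*)$ by induction on $s$. Move $a_i$ to the right until it kills $\one$. This leaves at most $2n$ terms. In each of them one factor $b_{-l}$ of $w$ is replaced by
$$[a_i,b_{-l}]=\sum_{j\ge0}\binom ij(a_jb)_{i-l-j},$$
which acts on the part $w'$ of $w$ to the right of $b_{-l}$.

Each $a_jb$ is a fixed combination of monomials of order at most $\wt a+\wt b-1$. A mode of such a monomial is a sum of products of boundedly many modes of elements of $G$. In each product the nonnegative modes stand on the right, and the coefficient is polynomial in the indices. A nonnegative mode of $a'\in G$ raises weights by less than $\wt a'$. Since $\wt w'+\wt a+\wt b\le n$, the induction hypothesis applies to each nonnegative mode in turn. All vectors that occur have weight at most $n$, so only indices of absolute value $O(n)$ contribute.

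Hence $a_iw$ is a combination of monomials of order at most $s-1$ and of size at most $n^{C_1}L^{s-1}$, where $C_1$ depends only on $W$ and $G$. Taking $L=n^{C_1}$ proves $(*)$.

Define the norm of a vector to be the least size of an expression for it. A mode of a fixed homogeneous $a\in W$ is again a sum of products of the kind just described, with generators of total weight at most $\wt a$. Given $F$, apply $(*)$ with $n+\max_{a\in F}\wt a$ in place of $n$. This gives (T2). \qed

\medskip
The proposition applies to cosets and to fixed points of arbitrary groups of graded automorphisms. It also applies to kernels of screening operators in Heisenberg algebras, to the cohomology of a differential of weight zero, and to graded quotients of all of these.

Recall Zhu's second vertex operator algebra structure on $V$:
$$Y[a,z]=Y(a,e^z-1)e^{z\wt a}=\sum_na[n]z^{-n-1},\qquad\tilde\omega=\omega-\frac c{24}\one.$$
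We write $V_{[n]}$ for its weight spaces and $\wt[v]$ for its weights. One has $\bigoplus_{n\le N}V_{[n]}=\bigoplus_{n\le N}V_n$. As in [DLM2] we set $o_j(a)=a_{\wt a-1-j}$ and $o=o_0$.

\begin{lem}\label{lword}
Let $M$ satisfy (T2), let $F\subset V$ be finite and let $u\in V$. There is a constant $C$ such that
$$\bigl|\tr_{M(m)}o(a^1[n_1]\cdots a^k[n_k]u)\bigr|\le\bigl(C(m+k+1)\bigr)^{C(k+1)}\dim M(m)$$
for all $m,k\ge0$, $a^i\in F$ and $n_i\ge-1$.
\end{lem}

\pf At the cost of a factor $C^{k+1}$ we may take $u$ and the $a^i$ homogeneous. We have
$$a[n]=\Res_x(\log(1+x))^n(1+x)^{\wt a-1}Y(a,x)=\sum_{j\ge n}c_ja_j,$$
and Cauchy's estimate on $|x|=1/2$ gives $|c_j|\le C2^j$, uniformly in $n\ge-1$. A vector $v=a^1_{j_1}\cdots a^k_{j_k}u$ with all $j_i\ge-1$ vanishes unless $\sum(j_i+1)\le C(k+1)$. Thus there are at most $C^{k+1}$ nonzero vectors of this form, and each has a coefficient of absolute value at most $C^{k+1}$. It remains to bound the trace for one such $v$.

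Consider the identity
$$(a_jb)_l=\sum_{i\ge0}(-1)^i\binom ji\bigl(a_{j-i}b_{l+i}-(-1)^jb_{j+l-i}a_i\bigr)$$
between maps $M(m_1)\to M(m_2)$. The intermediate degrees are $m_2-\wt a+j-i+1$ and $m_1+\wt a-i-1$. Both are at most $\max(m_1,m_2)+j+1+\wt a$, and a term vanishes if its intermediate degree is negative. Also $|\binom ji|\le2^{j+1}$.

Put $n=m+2+\sum_i(j_i+1+\wt a^i)$, so that $n\le m+C(k+1)$. Apply the identity $k$ times. On $M(m)$, the operator $o(v)$ becomes a combination of products of $k+1$ modes of $u$ and the $a^i$, all passing through $M_{\le n}$. The absolute values of the coefficients add up to at most $\prod_i2^{j_i+2}(n+1)$. By (T2) each product has eigenvalues of absolute value at most $n^{C(k+1)}$, and the lemma follows. \qed

\section{The differential system}

For $\tau\in\HH$ put $q=e^{2\pi i\tau}$, $y=\operatorname{Im}\tau$ and $\theta=q\frac d{dq}$. Let
$$E_{2k}(\tau)=-\frac{B_{2k}}{(2k)!}+\frac2{(2k-1)!}\sum_{n\ge1}\sigma_{2k-1}(n)q^n,$$
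$$P(z,\tau)=z^{-1}-\sum_{k\ge1}E_{2k}(\tau)z^{2k-1}.$$
Then $\wp=-\partial_zP-E_2$ is the Weierstrass function of the lattice $2\pi i(\Z+\Z\tau)$.

A \emph{one-point function} is a map $S:V\times\HH\to\C$, linear in the first variable and holomorphic in the second, which satisfies the following two conditions. First,
\begin{equation}\label{b1}
S\bigl(\Res_zp(z)Y[a,z]b,\tau\bigr)=0
\end{equation}
for all $a,b\in V$ and every elliptic function $p$ for this lattice having poles only at lattice points. Second,
\begin{equation}\label{b2}
\theta S(v,\tau)=S\bigl(\Res_zP(z,\tau)Y[\tilde\omega,z]v,\tau\bigr).
\end{equation}
These are Zhu's axioms. He imposes (\ref{b1}) for $p=1$ and $p=\wp$, and the derivatives of $\wp$ are obtained by replacing $a$ by $L[-1]^ja$.

We need two facts from [Z] (see also [DLM3]). Neither uses rationality or $C_2$-cofiniteness.

(a) For a module $M$, the series $Z_M(v,\tau)=\tr_Mo(v)q^{L(0)-c/24}$ satisfy (\ref{b1}) and (\ref{b2}) formally.

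(b) For $\gamma\in SL_2(\Z)$ put $j(\gamma,\tau)=\gamma_{21}\tau+\gamma_{22}$. If $S$ is a one-point function, then so is
$$(S|\gamma)(v,\tau)=j(\gamma,\tau)^{-\wt[v]}S(v,\gamma\tau).$$

If $M$ is tempered, (T1) and Lemma \ref{lword} show that $Z_M$ converges on $\HH$. It is then a one-point function.

Set
$$f(z)=\frac{e^z}{(e^z-1)^2},\qquad g(z)=\frac{e^z}{e^z-1}.$$
For $p=f$ or $g$ write $a\cdot_pb=\Res_zp(z)Y[a,z]b$. The substitution $x=e^z-1$ shows that $a\cdot_fb=a\circ b$ and $a\cdot_gb=a*b$ are Zhu's products. Thus $A(V)=V/O(V)$, where $O(V)$ is spanned by the $a\circ b$. Put $\epsilon_f=0$ and $\epsilon_g=1$.

The next lemma says that a one-point function respects the relations of $A(V)$ up to an error of order $q$. What matters is that the error has a form independent of $v$.

\begin{lem}\label{lleak}
Let $p=f$ or $g$. There are functions $\alpha_{mn},\alpha'_{mn}$ $(m,n\ge-1)$ on $\{y\ge1\}$, of absolute value at most $C|q|2^{-m-n}$, such that for every one-point function $S$ and all $a,b,v\in V$,
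\begin{align*}
&S((a\cdot_pb)*v)-\epsilon_pS(a*(b*v))\\
&\qquad=\sum_{m,n\ge-1}\bigl(\alpha_{mn}S(a[m]b[n]v)+\alpha'_{mn}S(b[m]a[n]v)\bigr).
\end{align*}
\end{lem}

\pf Call $r(z)$ \emph{decaying} if it is a rational function of $e^z$ which has no pole except at $e^z=1$ and vanishes at $e^z=0$ and $e^z=\infty$. For such $r$ the sum $\sum_{n\in\Z}r(z+2\pi in\tau)$ is elliptic. So by (\ref{b1}), in $S(\Res_zr(z)Y[a,z]b)$ we may replace $r(z)$ by $-\sum_{n\ne0}r(z+2\pi in\tau)$.

The Jacobi identity gives
\begin{align*}
(a\cdot_pb)*v-\epsilon_p\,a*(b*v)
&=\Res_z\Res_wg(w)\bigl(p(z-w)-\epsilon_pg(z)\bigr)Y[a,z]Y[b,w]v\\
&\quad-\Res_w\Res_zg(w)p(z-w)Y[b,w]Y[a,z]v.
\end{align*}
Here $p(z-w)$ is expanded in nonnegative powers of $w$ in the first term and of $z$ in the second. Each Taylor coefficient in $w$ of $p(z-w)-\epsilon_pg(z)$ is a decaying function of $z$. Each Taylor coefficient in $z$ of $g(w)p(z-w)$ is a decaying function of $w$. After applying $S$, we may therefore replace the two kernels by $-g(w)K_1$ and $-K_2$, where
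\begin{align*}
K_1(z,w)&=\sum_{n\ne0}\bigl(p(z-w+2\pi in\tau)-\epsilon_pg(z+2\pi in\tau)\bigr),\\
K_2(z,w)&=\sum_{n\ne0}g(w+2\pi in\tau)\,p(z-w-2\pi in\tau).
\end{align*}
For $|z|,|w|\le2$ and $y\ge1$, the $n$-th term of each series is holomorphic and $O(|q|^{|n|})$. The function $wg(w)$ is holomorphic for $|w|\le2$. Cauchy's estimates finish the proof. \qed

\medskip
We say that $\omega$ is \emph{algebraic} if its class in $A(V)$ satisfies a nonzero polynomial. This is so whenever $\dim A(V)<\infty$. We use the maximum norm on $\C^d$.

\begin{prop}\label{psys}
Suppose that $\omega$ is algebraic. There are vectors $e_1=\one,e_2,\dots,e_d\in V$, a constant $d\times d$ matrix $A$, a finite set $F\subset\bigcup_nV_{[n]}$ whose span contains the $e_j$, and a constant $C_0$, with the following property. For every one-point function $S$ and every $v\in V$, the vector $\bs(v,\tau)=(S(e_j*v,\tau))_{1\le j\le d}$ satisfies
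\begin{equation}\label{sys}
\theta\bs(v,\tau)=A\bs(v,\tau)+\br(v,\tau),
\end{equation}
where for $y\ge1$
$$\|\br(v,\tau)\|\le C_0|q|\max\{|S(a[m]b[n]v,\tau)|:a,b\in F,\ m,n\ge-1\}.$$
\end{prop}

\pf Let the $e_j$ represent a basis of the subalgebra of $A(V)$ generated by $\tilde\omega$. Write
$$\tilde\omega*e_j=\sum_lA_{jl}e_l+\sum_ta^{jt}\circ b^{jt}.$$
Choose $F$ so that its span contains $\tilde\omega$ and all the $e_j$, $a^{jt}$ and $b^{jt}$.

We have $P=g-\frac12+K_3$, where $K_3=-2\sum_{k,n\ge1}q^{kn}\sinh(kz)$ is holomorphic and $O(|q|)$ for $|z|\le2$ and $y\ge1$. The constant $\frac12$ does not contribute to (\ref{b2}), by (\ref{b1}). Hence $\theta S(e_j*v)$ equals $S(\tilde\omega*(e_j*v))$ up to an error of the stated size. By Lemma \ref{lleak} with $p=g$, we may replace this by $S((\tilde\omega*e_j)*v)$. By Lemma \ref{lleak} with $p=f$, the terms $S((a^{jt}\circ b^{jt})*v)$ are also errors of the stated size. \qed

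\section{Modular invariance}

In this section $\omega$ is algebraic, $M$ is a tempered module, and we keep the notation of Proposition \ref{psys}. We first show that (T1) improves to a bound of Cardy type.

\begin{prop}\label{pcardy}
There is a constant $C$ such that $\dim M(m)\le Ce^{C\sqrt m}$ for all $m$.
\end{prop}

\pf Let $d_m=\dim M(m)$ and $B(\beta)=\sum d_me^{-\beta m}\ge1$. Let $S$ be the translate of $Z_M$ under $\tau\mapsto-1/\tau$. Take $\tau=iy$ with $y\ge1$, and put $\beta=2\pi/y$. Then $\|\bs(\one,iy)\|\ge|S(\one,iy)|\ge C^{-1}B(\beta)$. By Lemma \ref{lword} there is $p\ge1$ such that
$$\|\br(\one,iy)\|\le Ce^{-2\pi y}\sum_m(m+1)^pd_me^{-\beta m}.$$
The terms with $m+1\le e^{\pi y/p}$ add up to at most $e^{\pi y}B(\beta)$. For the other terms, and for $y$ large, (T1) gives
$$\log\bigl((m+1)^pd_m\bigr)\le\frac{\pi^2m}{p\log(m+1)}\le\frac{\beta m}2,$$
so they add up to $O(y)$. Thus $\|\br(\one,iy)\|\le C\|\bs(\one,iy)\|$ for large $y$. By (\ref{sys}) and Gronwall's inequality, $\|\bs(\one,iy)\|\le Ce^{Cy}$. Hence $B(\beta)\le Ce^{C/\beta}$. Now take $\beta=m^{-1/2}$ in the inequality $d_m\le e^{\beta m}B(\beta)$. \qed

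\medskip
Let $S$ be a one-point function and let $u\in V_{[n]}$ for some $n$. A \emph{word of length} $l$ on $u$ is a vector $a^1[n_1]\cdots a^l[n_l]u$ with $a^i\in F$ and $n_i\ge-1$. Only finitely many words of a given length are nonzero. Let $N_k(\tau)$ be the maximum of $|S(v,\tau)|$ over the words $v$ on $u$ of length at most $k$. For such $v$ and $y\ge1$ we have
\begin{equation}\label{est}
|S(v,\tau)|\le\|\bs(v,\tau)\|\le CN_{k+1}(\tau),\qquad\|\br(v,\tau)\|\le C_0|q|N_{k+2}(\tau).
\end{equation}
Put $\Sigma_R=\{\tau:|\operatorname{Re}\tau|\le R,\ y\ge1\}$. For real $\Lambda$, let $\mathcal G(\Lambda)$ be the space of one-point functions with the following property. For each $u$ there is $\kappa\ge1$ such that for each $R$ there is $C_R\ge1$ with
\begin{equation}\label{gev}
N_k(\tau)\le\bigl(C_R(k+1)\bigr)^{\kappa(k+1)}e^{\Lambda y}\qquad(k\ge0,\ \tau\in\Sigma_R).
\end{equation}
Note that $\Lambda$ does not depend on $u$, and $\kappa$ does not depend on $R$.

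\begin{lem}\label{lclass}
If $\gamma_{21}\ne0$, then $Z_M|\gamma\in\mathcal G(\Lambda)$ for some $\Lambda$.
\end{lem}

\pf For $\tau\in\Sigma_R$, the point $\gamma\tau$ stays in a bounded set and $|j(\gamma,\tau)|\ge1$. The number $\beta=2\pi\operatorname{Im}\gamma\tau$ satisfies $\beta\le2\pi$ and $1/\beta\le\gamma_{21}^2y+C_R$. By Lemma \ref{lword},
$$N_k(\tau)\le C_R\sum_m\bigl(C(m+k+1)\bigr)^Kd_me^{-\beta m},\qquad K=C(k+1).$$
Now use the inequalities
$$(m+k+1)^K\le(2K/\beta)^Ke^{\beta(m+k+1)/2},\qquad\beta^{-K}\le K^Ke^{1/\beta}.$$
By Proposition \ref{pcardy}, $\sum d_me^{-\beta m/2}\le C'e^{C'/\beta}$ with $C'$ independent of $u$. So (\ref{gev}) holds with $\Lambda=(C'+1)\gamma_{21}^2$. \qed

\medskip
Let $T$ be the operator $(TS)(v,\tau)=S(v,\tau+1)$. It preserves each $\mathcal G(\Lambda)$. Let $\chi$ be the characteristic polynomial of $\Omega=e^{2\pi iA}$.

\begin{lem}\label{lshift}
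$\chi(T)\,\mathcal G(\Lambda)\subset\mathcal G(\Lambda-2\pi)$.
\end{lem}

\pf Integrating (\ref{sys}) along a horizontal segment gives
$$(T-\Omega)\bs(v,\tau)=2\pi i\int_0^1e^{2\pi i(1-t)A}\br(v,\tau+t)\,dt.$$
Since $\chi(\Omega)=0$, we have $\chi(T)=Q(T)(T-\Omega)$ for a matrix polynomial $Q$ of degree $d-1$. For a word $v$ of length at most $k$, (\ref{est}) now gives
$$|(\chi(T)S)(v,\tau)|\le Ce^{-2\pi y}\max_{0\le t\le d}N_{k+2}(\tau+t).$$
This is (\ref{gev}) for $\chi(T)S$, with $\Lambda-2\pi$ and $3\kappa$ in place of $\Lambda$ and $\kappa$. \qed

\begin{lem}\label{lzero}
If $\Lambda<-2\pi\|A\|$, then $\mathcal G(\Lambda)=0$.
\end{lem}

\pf Put $\Lambda_0=2\pi\|A\|$. Let $S\in\mathcal G(\Lambda)$ and fix $u$. For every word $v$, the vector $\bs(v,x+it)$ is $o(e^{-\Lambda_0t})$ as $t\to\infty$. So we may integrate (\ref{sys}) down from infinity:
$$\bs(v,x+iy)=2\pi\int_y^\infty e^{2\pi(t-y)A}\br(v,x+it)\,dt.$$
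By (\ref{est}),
$$N_k(x+iy)\le2\pi C_0\int_y^\infty e^{\Lambda_0(t-y)}e^{-2\pi t}N_{k+2}(x+it)\,dt.$$
Consequently, if $N_{k+2}\le Ke^{\Lambda'y}$ on $\Sigma_R$ with $\Lambda'\le-\Lambda_0$, then $N_k\le C_0Ke^{(\Lambda'-2\pi)y}$ on $\Sigma_R$. Start from (\ref{gev}) with $k=2n$ and apply this $n$ times. After enlarging $C_R$ we obtain
$$|S(u,\tau)|\le(C_Rn)^{3\kappa n}e^{-2\pi ny}\qquad(n\ge1,\ \tau\in\Sigma_R).$$
Take $n=\lfloor e^{\delta y}\rfloor$ with $\delta=\pi/(6\kappa)$. For large $y$ the right side is at most $e^{-\pi ny}\le\exp(-e^{\delta y})$. The number $\delta$ does not depend on $R$, so we may choose $R>\pi/(2\delta)$. Lemma \ref{lpl} in the Appendix then gives $S(u,\cdot)=0$. \qed

\medskip
We can now prove the first main result.

\begin{thm}\label{tmod}
Let $M$ be a tempered $V$-module and suppose that $\omega$ is algebraic.

(i) Each $S=Z_M|\gamma$ has an expansion, convergent on $\HH$, of the form
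\begin{equation}\label{exp}
S(v,\tau)=\sum_{\lambda\in\Xi}\sum_{l=0}^JS_{\lambda,l}(v)(2\pi i\tau)^lq^\lambda.
\end{equation}
Here $\Xi$ is a finite union of sets $\lambda_0+\N$, and $\Xi$ and $J$ do not depend on $v$.

(ii) If $\dim A(V)<\infty$, then the functions $Z_M|\gamma$, $\gamma\in SL_2(\Z)$, span a space of dimension at most $\dim A(V)$.

(iii) Suppose that $A(V)$ is finite-dimensional and semisimple and that the irreducible admissible modules are ordinary, as is the case if $V$ is rational. Then the series (\ref{exp}) is a linear combination, with constant coefficients, of the series $Z_X$ with $X$ irreducible.
\end{thm}

\pf (i) This is clear if $\gamma_{21}=0$. Otherwise Lemmas \ref{lclass}--\ref{lzero} give $\chi(T)^NS=0$ for some $N$. So $S$ is a sum of generalized eigenvectors of $T$, each of which is a polynomial in $T$ applied to $S$. A generalized eigenvector with eigenvalue $e^{2\pi i\lambda}$ has the form $q^\lambda\sum_l\tau^l\phi_l(v,\tau)$ with $\phi_l$ of period one. By Lemma \ref{lclass}, $\phi_l(v,\tau)=O(e^{\Lambda'y})$ with $\Lambda'$ independent of $v$. Hence the $\phi_l$ are Laurent series in $q$ whose poles have bounded order.

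(ii) Here and in (iii) we follow [Z] and [DLM3]. Consider the space of all formal series (\ref{exp}) that satisfy (\ref{b1}) and (\ref{b2}). It is the direct sum of its parts with exponents in a single class modulo $\Z$. Let $S\ne0$ lie in one part and let $\lambda$ be its least exponent.

At $q=0$ we have $\wp=f+\frac1{12}$ and $P=g-\frac12$. Also $a[0]b\equiv a*b-b*a$ modulo $O(V)$. Comparing coefficients of $q^\lambda$, we find that each $S_{\lambda,l}$ is a symmetric linear form on $A(V)$ and that
\begin{equation}\label{lead}
S_{\lambda,l}((\tilde\omega-\lambda\one)*v)=(l+1)S_{\lambda,l+1}(v).
\end{equation}
Thus $S_{\lambda,0}$ is nonzero, determines all the $S_{\lambda,l}$, and lies in the generalized $\lambda$-eigenspace of $\tilde\omega$ on $A(V)^*$. Filtering each part by the least exponent, we see that the whole space has dimension at most $\dim A(V)$.

(iii) The central element $\tilde\omega$ now acts semisimply, so $S_{\lambda,l}=0$ for $l\ge1$ by (\ref{lead}). The form $S_{\lambda,0}$ is a combination of the traces on $X(0)$, where $X$ runs over the irreducible modules of lowest weight $\lambda+c/24$. Subtracting the same combination of the $Z_X$ raises the least exponent. Only finitely many least exponents are possible, so the process ends at zero. Rational algebras satisfy the hypotheses by Theorem 8.1 of [DLM1]. \qed

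\medskip
In particular, if $V$ is rational and its irreducible modules are tempered, then the span of their trace functions is invariant under $SL_2(\Z)$. This is the conclusion of Zhu's theorem. The next result uses the method of Anderson and Moore [AM].

\begin{cor}\label{crat}
If $V$ is tempered and $\dim A(V)<\infty$, then $c$ is rational, and so is the lowest weight of every tempered module.
\end{cor}

\pf Let $M$ be tempered and write $\phi=Z_M(\one,\cdot)=q^\lambda\sum d_mq^m$. It is enough to show that $\lambda$ is rational. By Theorem \ref{tmod}, the translates $\phi(\gamma\tau)$ span a finite-dimensional space of functions with expansions (\ref{exp}). Taking Wronskians with respect to the modular invariant $j$, we see that $\phi$ satisfies a linear differential equation over $\C(j)$.

Let $\sigma$ be a field automorphism of $\C$. The conjugate equation is satisfied by $\phi^\sigma=q^{\sigma(\lambda)}\sum d_mq^m$, so the translates of $\phi^\sigma$ also span a finite-dimensional space. Put $\mu=\sigma(\lambda)-\lambda$. The functions $e^{2\pi i\mu\gamma\tau}=\phi^\sigma(\gamma\tau)/\phi(\gamma\tau)$ then generate a field of finite transcendence degree.

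Suppose $\mu\ne0$, and choose infinitely many $\gamma$ with distinct poles. Distinct monomials in the corresponding functions are exponentials of rational functions with nonconstant differences, so they are linearly independent. This is a contradiction. Hence every $\sigma$ fixes $\lambda$, and $\lambda$ is rational. \qed

\section{Finite strong generation}

In this section $V$ is self-dual. Being of CFT type, it is then simple. We identify $V$ with its contragredient $V'$ by a nondegenerate invariant form $(\cdot,\cdot)$. Put $V_+=\bigoplus_{n>0}V_n$, and let $D$ be the span of the vectors $a_{-1}b$ and $L(-1)a$ with $a,b\in V_+$. If $V_w\subset D$ for all large $w$, then $V$ is finitely strongly generated [KL]. So we study vectors orthogonal to $D$.

For an admissible module $X$, let $C_1(X)$ be the span of the $a_{-1}x$ with $a\in V_+$ and $x\in X$. We say that $X$ is \emph{$C_1$-cofinite} if $\dim X/C_1(X)<\infty$. Induction on the degree shows that the homogeneous subspaces of such an $X$ are finite-dimensional.

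\begin{lem}\label{lvan}
Let $X$ be an irreducible ordinary module such that $X$ and $X'$ are $C_1$-cofinite. If $w$ is large enough and $\varphi\in V_w$ is orthogonal to $D$, then every mode of $\varphi$ mapping $X(m)$ to $X(m')$ with $m+m'<w$ is zero on $X(m)$.
\end{lem}

\pf Skew symmetry and adjunction ([FHL], [HL]) turn $Y_X$ into an intertwining operator $\mathcal Y$ of type $\binom{V'}{X\,X'}$ such that
$$B(x\otimes x'):=(\varphi,\mathcal Y(x,z)x')\big|_{z=1}=\langle e^{L(1)}x',Y_X(\varphi,-1)e^{L(1)}e^{\pi iL(0)}x\rangle.$$
Grade $X\otimes X'$ by total degree. Since $e^{L(1)}$ is unipotent and does not raise degrees, it suffices to show that $B$ vanishes in degrees less than $w$.

For homogeneous $a\in V_+$ the Jacobi identity gives
\begin{align*}
\mathcal Y(a_{-1}x,z)x'&=\sum_{j\ge0}z^ja_{-1-j}\mathcal Y(x,z)x'+\sum_{j\ge0}z^{-1-j}\mathcal Y(x,z)a_jx',\\
\mathcal Y(x,z)a_{-1}x'&=a_{-1}\mathcal Y(x,z)x'-\sum_{j\ge0}(-1)^jz^{-1-j}\mathcal Y(a_jx,z)x'.
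\end{align*}
If $\wt a<w$, then every vector of weight $w$ in $a_{-1-j}V$ with $j\ge0$ lies in $D$. Let $J_\ell$ be the span of the elements
$$a_{-1}x\otimes x'-\sum_{j\ge0}x\otimes a_jx',\qquad x\otimes a_{-1}x'+\sum_{j\ge0}(-1)^ja_jx\otimes x'$$
whose first term has degree at most $\ell$. We have shown that $B(J_{w-1})=0$.

In each of these elements the sum has smaller degree than the first term. Let $K$ be a graded complement to $C_1(X)\otimes X'+X\otimes C_1(X')$. It is finite-dimensional, and lies in degrees at most $\ell_0$, say. By induction on $\ell$, every element of degree at most $\ell$ lies in $K+J_\ell$.

Define $H(x\otimes x')=L(-1)x\otimes x'+(\wt x+\wt x')\,x\otimes x'$. The $L(-1)$-derivative property gives $B\circ H=wB$. Choose $\bar H\in\operatorname{End}K$ with $(H-\bar H)K\subset J_{\ell_0+1}$. This choice does not depend on $w$ or $\varphi$. If $w>\ell_0+1$, then $B|_K\circ\bar H=wB|_K$. If moreover $w$ is not an eigenvalue of $\bar H$, then $B|_K=0$. Hence $B$ vanishes in degrees less than $w$. \qed

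\medskip
Here is the second main result.

\begin{thm}\label{tfg}
Let $V$ be tempered and self-dual. Suppose that $A(V)$ is finite-dimensional and semisimple, and that every irreducible admissible module is $C_1$-cofinite. Then $V$ is finitely strongly generated.
\end{thm}

\pf There are finitely many irreducible admissible modules $X$, and all are ordinary. Let $\lambda_X+c/24$ be the lowest weight of $X$, and choose $N\in\N$ with $N+\operatorname{Re}\lambda_X\ge0$ for all $X$. Let $\mathcal U$ be the span of the functions $Z_V|\gamma$ and put $r=\dim\mathcal U$. By Theorem \ref{tmod}, $r$ is finite, and the expansion of each $S\in\mathcal U$ is a linear combination of the $Z_X$.

Let $0\ne\varphi\in V_w$ be orthogonal to $D$, where $w\ge3$ is so large that Lemma \ref{lvan} applies to every $X$. We shall bound $w$.

\medskip
\emph{Step 1: a polynomial.} For $n\ge1$, the vectors of weight $w$ in $L(-n)V$ lie in $D$. So $\varphi$ is primary, and hence $\varphi\in V_{[w]}$. Choose $b_0\in V_w$ with $\varphi_{2w-1}b_0=\one$. Let $b\in V_{[w]}$ be congruent to $b_0$ modulo lower weights. Then $\varphi[2w-1]b=\one$, and $\varphi[m]b=0$ for $m\ge2w$.

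For odd $m$ write $\wp^{(m)}=\wp'\,Q_m(\wp)$. The polynomial $Q_m(t)\in\C[E_4,E_6][t]$ has degree $(m-1)/2$ and constant nonzero leading coefficient. It is homogeneous of weight $m-1$ when $t$ has weight $2$. For $S\in\mathcal U$, or for a formal series $S=Z_X$, put
$$\Psi_S(t,\tau)=\sum_{m\text{ odd}}\frac1{m!}Q_m(t,\tau)\,S(\varphi[m]b,\tau).$$
This polynomial in $t$ has degree at most $w-1$, and the coefficient of $t^{w-1}$ is a nonzero multiple of $S(\one,\tau)$. For $S\in\mathcal U$, homogeneity gives
\begin{equation}\label{cov}
\Psi_{S|\gamma}(t,\tau)=j(\gamma,\tau)^{2-2w}\,\Psi_S\bigl(j(\gamma,\tau)^2t,\gamma\tau\bigr).
\end{equation}
Let $t_+,t_-,t_0$ be the values of $\wp$ at the half periods $\pi i\tau$, $\pi i\tau+\pi i$, $\pi i$. For $\nu\in\{+,-,0\}$ expand
$$\Psi_S(t,\tau)=\sum_{k=0}^{w-1}G^S_{k,\nu}(\tau)\,(t-t_\nu)^k.$$

\medskip
\emph{Step 2: vanishing at the cusp.} We claim that
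\begin{equation}\label{ordG}
G^{Z_X}_{k,\pm}\in q^{\lambda_X+(w-1-k)/2}\,\C[[q^{1/2}]].
\end{equation}
For $n\in\Z$ the commutator formula gives
$$\Pi(n):=\sum_{m\ge0}\frac{n^m}{m!}Z_X(\varphi[m]b)=\tr_X\,[o_{-n}(\varphi),o_n(b)]\,q^{L(0)-c/24}.$$
In the contribution of $X(l)$, the mode of $\varphi$ joins two degrees whose sum is $2l+n$ or $2l-n$. By Lemma \ref{lvan} this contribution vanishes when $2l+|n|<w$. So $\Pi(n)\in q^{\lambda_X+(w-|n|)/2}\C[[q^{1/2}]]$.

Put $e^z=q^{1/2}\zeta$ and work in $\C[\zeta^{\pm1}][[q^{1/2}]]$. There
$$\wp=-E_2+\sum_{n\ge1}\frac{nq^{n/2}(\zeta^n+\zeta^{-n})}{1-q^n}.$$
Differentiating an odd number of times, we obtain
$$\wp'\,\Psi_{Z_X}(\wp)=\sum_{n\ge1}\frac{nq^{n/2}(\zeta^n-\zeta^{-n})}{1-q^n}\cdot\frac{\Pi(n)-\Pi(-n)}2,$$
and the right side is divisible by $q^{\lambda_X+w/2}$. On the other hand
$$\wp'=q^{1/2}(\zeta-\zeta^{-1})+O(q),\qquad\wp-t_\pm=q^{1/2}(\zeta+\zeta^{-1}\mp2)+O(q).$$
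The powers of $\zeta+\zeta^{-1}\mp2$ are linearly independent. So the leading terms in $\sum_kG^{Z_X}_{k,\pm}(\wp-t_\pm)^k$ cannot cancel, and (\ref{ordG}) follows.

\medskip
\emph{Step 3: modularity.} Put $H_\nu=\prod_{\nu'\ne\nu}(t_\nu-t_{\nu'})$. These three functions have no zeros on $\HH$. In weight $4$ they are permuted by $SL_2(\Z)$ in the same way as the $t_\nu$ are in weight $2$. At the cusp, $H_\pm$ has exact order $q^{1/2}$ and $H_0$ tends to a nonzero constant. For $0\le k\le w-1$, let $U_k$ be the span of the functions
$$\eta^{24N}H_\nu^{-(w-1-k)}G^S_{k,\nu}\qquad(S\in\mathcal U,\ \nu\in\{+,-,0\}).$$
Then $\dim U_k\le3r$. By (\ref{cov}), $U_k$ is stable under $SL_2(\Z)$ in weight
$$12N-4(w-1-k)+(2w-2-2k)=12N-2(w-1-k).$$
By (\ref{ordG}) and the choice of $N$, its elements are bounded on every $\Sigma_R$. Lemma \ref{lwr} in the Appendix shows that $U_k=0$ whenever $w-1-k>N'$, where $N'=6N+3r/2$.

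Take $S=Z_V$ and a point $\tau$ with $Z_V(\one,\tau)\ne0$. Then $\Psi_S(t,\tau)$ has degree exactly $w-1$. It vanishes to order at least $w-1-N'$ at each of the three distinct points $t_\nu(\tau)$. Hence $3(w-1-N')\le w-1$, that is, $w\le1+3N'/2$.

Thus $V_w\subset D$ for all large $w$, and the theorem follows. \qed

\medskip
We now combine this with the main theorem of [GK], which reads as follows. \emph{Let $V$ be a simple, finitely strongly generated vertex operator algebra of CFT type whose irreducible admissible modules are $C_1$-cofinite. If $A(V)$ is finite-dimensional and semisimple, then $V$ is rational and $C_2$-cofinite.} This is the only place where we use [GK].

\begin{thm}\label{tequiv}
Let $V$ be a self-dual vertex operator algebra of CFT type whose irreducible admissible modules are $C_1$-cofinite. The following are equivalent:

(a) $V$ is rational and $C_2$-cofinite.

(b) $V$ is rational and tempered.

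(c) $V$ is tempered, and $A(V)$ is finite-dimensional and semisimple.
\end{thm}

\pf A $C_2$-cofinite algebra of CFT type is finitely strongly generated, so (a) implies (b) by Proposition \ref{psub}. Theorem 8.1 of [DLM1] shows that (b) implies (c). Theorem \ref{tfg} and the theorem of [GK] show that (c) implies (a). \qed

\medskip
By Proposition \ref{psub}, the word ``tempered'' may be deleted from (b) and (c) whenever $V$ is a subquotient of a finitely strongly generated, positively graded vertex superalgebra. In the holomorphic case the other hypotheses also disappear.

\begin{cor}\label{chol}
Let $V$ be a vertex operator algebra of CFT type with $\dim A(V)=1$. Then $V$ is $C_2$-cofinite if and only if it is tempered, and in that case $V$ is rational.
\end{cor}

\pf The class of $\omega$ in $A(V)$ is zero, since it kills $V_0$. A nonzero proper ideal would have positive lowest weight, so $V$ is simple. It is the only irreducible admissible module, and hence it is self-dual. Also $C_1(V)=V_+$. If $V$ is tempered, Theorem \ref{tequiv} applies. The converse is Proposition \ref{psub}. \qed

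\section{Appendix}

We prove here the two facts about holomorphic functions that were used above. The first is a form of the Phragm\'en--Lindel\"of principle.

\begin{lem}\label{lpl}
Let $\phi$ be holomorphic on $\HH$. Suppose that $|\phi(\tau)|\le C\exp(-e^{\delta y})$ on $\Sigma_R$, where $\delta>\pi/(2R)$. Then $\phi=0$.
\end{lem}

\pf Put $\rho=\pi/(2R)$. For $s>0$ let $\phi_s(\tau)=\phi(\tau)\exp(se^{-i\rho\tau})$. At $\tau=x+iy$ the second factor has absolute value $\exp(se^{\rho y}\cos\rho x)$. So $\phi_s$ tends to zero uniformly in $\Sigma_R$ as $y\to\infty$, and $|\phi_s|\le C\exp(se^\rho)$ on the boundary of $\Sigma_R$. The maximum principle gives
$$|\phi(iy)|\le C\exp\bigl(-s(e^{\rho y}-e^\rho)\bigr).$$
Letting $s\to\infty$ shows that $\phi(iy)=0$ for all $y>1$. \qed

\medskip
The second is Mason's lower bound for weights [Ma].

\begin{lem}\label{lwr}
Let $U$ be a space of holomorphic functions on $\HH$, of finite dimension $n\ge1$, which is stable under $SL_2(\Z)$ in weight $k\in\Z$. If the elements of $U$ are bounded on every $\Sigma_R$, then $k\ge1-n$.
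\end{lem}

\pf The Wronskian $W$ of a basis of $U$ is nonzero. It transforms with weight $n(k+n-1)$, up to a character of $SL_2(\Z)$, and the order of such a character divides $12$. By Cauchy's estimates $W$ is bounded as $y\to\infty$ in vertical strips. So $W^{12}$ is a nonzero holomorphic modular form, and its weight is nonnegative. \qed

\end{document}
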